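\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title{BSDE with a Nonconvex Constraint: duality, the Stefan problem and applications in incomplete markets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.} We compute the smallest supersolution of a BSDE whose martingale part is constrained to an arbitrary closed set $\Gamma$. For concave path-dependent claims we prove a duality formula in every dimension, in which neither the coefficient nor $\Gamma$ is convex. With one risky asset and any Lipschitz payoff, we show that the superhedging price solves a Stefan problem whose latent heats are the lengths of the gaps of $\Gamma$. If $\Gamma$ is purely unrectifiable, for instance a lattice, we prove that no dynamic superhedge is cheaper than buy-and-hold. We apply these results to American options.

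\section{Introduction}

Peng (1999) \cite{P99} proved that a BSDE (backward stochastic differential equation) whose solution must stay in a closed set $\Gamma$ has a smallest supersolution, provided it has one supersolution. Peng and Xu \cite{PX} named this process the $g_\Gamma$--solution. They combined it with the reflecting barriers of \cite{EKPPQ} and used it to price American options with constrained portfolios. The point of their theory is that neither the coefficient $g$ nor the set $\Gamma$ has to be convex. It thus covers whole numbers of shares, minimum position sizes and limits on the number of assets held. But the solution is constructed as a monotone limit, and the theory does not say what this limit is.

For convex $\Gamma$ the answer is classical. There is a dual control problem, due to Cvitani\'c and Karatzas \cite{CK} (see also \cite{KK}, \cite{CKS}, \cite{BPT}). Broadie, Cvitani\'c and Soner \cite{BCS} showed that in the Black--Scholes model the constrained price is the ordinary price of a ``face-lifted'' payoff, and Chassagneux, Elie and Kharroubi \cite{CEK} extended this to local volatility models with one asset. These results use the support function of $\Gamma$, which only sees its convex hull. The usual variational inequality $\min\{-u_t-\mathcal Lu,H(\nabla u)\}=0$, with $\Gamma=\{H\ge0\}$, does not identify the price either: if $\Gamma$ has no interior, then $H\le 0$ and every supersolution is a solution. Integer constraints have been treated in discrete time (cf. \cite{GK}, \cite{CEL}). We know of no earlier formula for general closed constraints in continuous time.

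Our first main result is a duality for an arbitrary closed $\Gamma\subset\R^d$ and an arbitrary Lipschitz coefficient $g(t,z)$. In its simplest case $f$ is concave, $f^*(p)=\sup_x(f(x)-p\cdot x)$, and
\begin{equation}\label{hopf}
\E^{g_\Gamma}_{0,T}[f(B_T)]=\min E\Big[f^*(Z_T)+Z_T\cdot W_T+\int_0^Tg(t,Z_t)\,dt\Big].
\end{equation}
The minimum is over martingales $Z$ that stay in $\Gamma$, in a filtration in which $W$ is a Brownian motion. The filtration may be larger than that of $W$, so $Z$ can jump over the holes of $\Gamma$. The general formula allows path-dependent claims and optimal stopping. It gives the buyer's price of American basket, Asian and lookback calls.

Formula (\ref{hopf}) is a second order analogue of Hopf's formula \cite{Hopf}. Without a constraint and for a quadratic coefficient, a formula of this form was found by Mourrat \cite{Mou} for the Parisi equation. His proof starts from a control representation that comes from the convexity of the coefficient. A pathwise Hopf formula for control problems appears in \cite{LY}. The term $E[Z_T\cdot W_T]$ is the functional of the martingale Benamou--Brenier problem \cite{BBHK}.

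Our second main result treats all Lipschitz payoffs $f$ when there is one risky asset, with generator $a\,\partial_x^2$. For every closed $\Gamma\subset\R$ the superhedging price is the unique solution of
\begin{equation}\label{stefan}
u_t+a(t,x)\,\partial_x\big[\beta(u_x)\big]=0,\qquad \beta(p)=\int_0^p1_\Gamma(q)\,dq,
\end{equation}
whose terminal value is an explicit face-lift of $f$. If $\Gamma$ is an interval we recover the linear equation of \cite{BCS} and \cite{CEK}. In general the hedge $u_x$ is the enthalpy of a multiphase Stefan problem, $\beta(u_x)$ is the temperature, and the length of each gap of $\Gamma$ is a latent heat.

In particular the price depends on the Lebesgue measure of $\Gamma$, and there is no diffusion at all when this measure is zero. Our third main result extends this last fact to every dimension and to non-Markovian markets. If $\Gamma$ is purely unrectifiable, then buy-and-hold is the cheapest superhedge. With any lot size, however small, superhedging a call costs the price of the stock. Conclusions of this kind were known for transaction costs (cf. \cite{SSC}, \cite{BD}), whereas here trading is free. We do not obtain a formula when $d\ge2$, the claim is not concave and $\Gamma$ is general.

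Section 2 fixes the notation. We prove the duality in Section 3, the buy-and-hold theorem in Section 4 and the Stefan equation in Section 5. Section 6 contains the applications to option pricing. The appendix states the published results that we use.

\section{$g_\Gamma$--solutions and their penalization}

Let $\Omega$ be the space of continuous paths $\omega:[0,T]\to\R^d$ with $\omega_0=0$. It carries the supremum norm $\|\cdot\|$, the Wiener measure $P$, the canonical process $B$ and its augmented filtration $(\F_t)$. Stopping times take values in $[0,T]$. We write $\sgn v=v/|v|$, with $\sgn0=0$. The constant $C$ may change from line to line.

The coefficient $g:[0,T]\times\R^d\to\R$ is a Borel function such that
\begin{equation}\label{lip}
|g(t,0)|\le\mu,\qquad |g(t,z)-g(t,z')|\le\mu|z-z'| .
\end{equation}
The set $\Gamma\subset\R^d$ is nonempty and closed. Given a progressively measurable process $\sigma$ of invertible matrices, we put
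\[
\Gamma_t=\sigma_t^{\top}\Gamma,\qquad d_{\Gamma_t}(z)=\operatorname{dist}(z,\Gamma_t)\wedge1,\qquad g_n=g+nd_{\Gamma_t}.
\]

\begin{definition}
A \emph{$\Gamma$--supersolution} on $[0,\tau]$ is an RCLL adapted process $y$ with $E[\sup_t(y_t^-)^2]<\infty$ such that, on $[0,\tau]$,
\[
dy_t=-g(t,z_t)\,dt-dA_t+z_t\cdot dB_t,\qquad z_t\in\Gamma_t\quad dt\times dP\text{-a.e.}
\]
Here $z$ is predictable with $\int_0^\tau|z|^2dt<\infty$ a.s., and $A$ is adapted and increasing. For $\xi\in L^2(\F_\tau)$, let $\E^{g_\Gamma}_{0,\tau}[\xi]$ be the infimum of $y_0$ over the $\Gamma$--supersolutions with $y_\tau\ge\xi$, where $\inf\emptyset=+\infty$. The smallest of these processes is the \emph{$g_\Gamma$--solution}.
\end{definition}

For a Lipschitz coefficient $G$, let $\E^G_{t,\tau}[\xi]$ be the value at $t$ of the solution of the ordinary BSDE with coefficient $G$ and value $\xi$ at $\tau$. We use freely its comparison theorem and its $L^2$ stability (cf. \cite{EPQ}).

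\begin{proposition}\label{pen}
The processes $y^n_t=\E^{g_n}_{t,\tau}[\xi]$ increase with $n$ and lie below every $\Gamma$--supersolution with $y_\tau\ge\xi$. Moreover $\E^{g_\Gamma}_{0,\tau}[\xi]=\sup_ny_0^n$. If this number is finite, then $\sup_ny^n$ is the $g_\Gamma$--solution.
\end{proposition}

This is a localized form of the theorem of \cite{P99}, and it is proved in the appendix. It shows that our $g_\Gamma$--solution is that of \cite{PX} whenever a square integrable supersolution exists. We also need a standard lemma.

\begin{lemma}\label{gir}
Let $\tau_1\le\tau_2$ be stopping times. Suppose that $d\Delta=b\,dt+\zeta\cdot dB-dA$ on $[\tau_1,\tau_2]$, with $A$ increasing and $b\le k|\zeta|$ for a constant $k$. If $\Delta_{\tau_1}$ is bounded and $\sup\Delta^-\in L^2$, then $\Delta$ is a supermartingale on $[\tau_1,\tau_2]$ under a probability $Q\sim P$ with $E^Q[(dP/dQ)^2]\le e^{k^2T}$.
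\end{lemma}

\begin{proof}
Choose $Q$ so that $B+k\int1_{[\tau_1,\tau_2]}\sgn\zeta\,dt$ is a Brownian motion. Then $\Delta$ is a local supermartingale bounded below by a $Q$-integrable variable, and Fatou's lemma applies.
\end{proof}

\section{Duality for $g_\Gamma$--solutions}

\subsection{The duality theorem}

In this section $\sigma$ is the identity, so that $\Gamma_t=\Gamma$. The claim is a continuous function $U:[0,T]\times\Omega\to\R$ such that $U_t(\omega)$ depends only on $\omega|_{[0,t]}$ and
\begin{equation}\label{U}
\omega\mapsto U_t(\omega)\text{ is concave},\qquad |U_t(\omega)|\le C_0e^{C_0\|\omega\|}.
\end{equation}
The set of exercise dates is $\T=\{T\}$ (European case) or $\T=[0,T]$ (American case, in which $U$ acts as an upper obstacle). We want to compute
\[
V=\inf\big\{\E^{g_\Gamma}_{0,\tau}[U_\tau]:\ \tau\text{ a stopping time with values in }\T\big\}.
\]
Let $\mathrm{Lip}$ be the set of Lipschitz paths in $\Omega$. For $m\in L^1=L^1(0,T;\R^d)$ put
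\[
\Phi(t,\omega,m)=\sup_{h\in\mathrm{Lip}}\Big\{U_t(\omega+h)-\int_0^Tm_s\cdot\dot h_s\,ds\Big\}.
\]
This function is lower semicontinuous on $[0,T]\times\Omega\times L^1$, and $\Phi\ge U$.

\begin{definition}
A \emph{dual system} is a filtered probability space, with filtration $(\mathcal G_t)$, carrying
\begin{itemize}
\item a $(\mathcal G_t)$-Brownian motion $W$ and a stopping time $\tau$ with values in $\T$;
\item a measurable process $m$, not necessarily adapted, with $E\int_0^T|m_t|dt<\infty$.
\end{itemize}
We set $Z_t=E[m_t|\mathcal G_t]$. More precisely, $Z$ is the conditional expectation of $m$, under $dt\times dP$, given the predictable $\sigma$-field. The system is \emph{feasible} if $Z_t\in\Gamma$ a.e. on $\{t\le\tau\}$. Its cost for a coefficient $G$ is
\[
J_G=E\Big[\Phi(\tau,W,m)+\int_0^\tau G(t,Z_t)\,dt\Big]\in(-\infty,+\infty].
\]
\end{definition}

\begin{theorem}\label{dual}
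Assume (\ref{lip}) and (\ref{U}), and let $\Gamma$ be any nonempty closed set. Then
\[
V=\inf\{J_g:\ \text{feasible dual systems}\}.
\]
If this value is finite, there exist an optimal stopping time for $V$ and an optimal dual system.
\end{theorem}

\begin{remark}
Let $\T=\{T\}$ and $U_t(\omega)=f(\omega_t)$. Then $\Phi(T,\omega,m)$ is infinite unless $m$ is a constant $p$, in which case it equals $f^*(p)+p\cdot\omega_T$. This gives (\ref{hopf}), with $Z_t\in\Gamma$ for $t<T$. Concavity cannot be dropped, since $f^*$ does not distinguish $f$ from its concave envelope.
\end{remark}

\begin{remark}
The theorem also decides when a $\Gamma$--supersolution exists, which is the standing hypothesis of \cite{P99}. For concave claims, one exists if and only if some feasible dual system has finite cost.
\end{remark}

\subsection{The case of a Lipschitz coefficient}

In the next two lemmas $G(t,z)$ satisfies (\ref{lip}) with a constant $\Lambda$, and dual systems need not be feasible.

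\begin{lemma}\label{weak}
Let $y_0\in\R$ and let $z$ be predictable with $E\int_0^T|z|^2dt<\infty$. Suppose that, a.s.,
\begin{equation}\label{sub}
y_0\le U_t+\int_0^tG(s,z_s)\,ds-\int_0^tz_s\cdot dB_s\qquad\text{for all }t\in\T .
\end{equation}
Then $y_0\le J_G$ for every dual system.
\end{lemma}

\begin{proof}
We regard $z$ as a predictable functional of the path. Choose a simple process $z'=\sum_i\zeta_i1_{(t_i,t_{i+1}]}$, where $\zeta_i$ is a Borel function of $\omega|_{[0,t_i]}$, with $E\int_0^T|z-z'|^2dt\le\eps^2$. On the space of the dual system define
\[
\bar W_t=W_t+\int_0^tq_s\,ds,\qquad q_t=\Lambda\sgn\big(z'_t(\bar W)-Z_t\big).
\]
This definition is explicit on each interval $(t_i,t_{i+1}]$ in turn. By Girsanov's theorem, $\bar W$ is a $(\mathcal G_t)$-Brownian motion under an equivalent measure $P'$ with $E'[(dP/dP')^2]\le e^{\Lambda^2T}$. So (\ref{sub}) holds with $\bar W$ in place of $B$ and $\bar z=z(\bar W)$ in place of $z$. The Cauchy--Schwarz inequality gives
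\[
E\int_0^T|\bar z-z'(\bar W)|\,dt\le C\eps,\qquad E\Big(\int_0^T|\bar z|^2dt\Big)^{1/2}<\infty .
\]
In particular $\int\bar z\cdot dW$ is a martingale. Taking $t=\tau$, we get
\[
y_0\le E\Big[U_\tau(\bar W)+\int_0^\tau\big(G(t,\bar z_t)-\bar z_t\cdot q_t\big)dt\Big].
\]
The choice $h=\int_0^{\cdot\wedge\tau}q\,ds$ gives $U_\tau(\bar W)\le\Phi(\tau,W,m)+\int_0^\tau m\cdot q\,dt$. Since $q1_{[0,\tau]}$ is bounded and predictable, $E\int_0^\tau m\cdot q\,dt=E\int_0^\tau Z\cdot q\,dt$. Therefore
\[
y_0\le J_G+E\int_0^\tau\big(\Lambda|\bar z_t-Z_t|-(\bar z_t-Z_t)\cdot q_t\big)dt .
\]
The integrand vanishes if $\bar z$ is replaced by $z'(\bar W)$, so it is at most $2\Lambda|\bar z-z'(\bar W)|$. Let $\eps\to0$.
\end{proof}

\begin{lemma}\label{strong}
Suppose also that $G$ is $C^1$ in $z$. For each stopping time $\vartheta$ with values in $\T$ and each $\eps>0$, there is a dual system with $J_G\le\E^G_{0,\vartheta}[U_\vartheta]+\eps$.
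\end{lemma}

\begin{proof}
Take a grid $0=t_0<\dots<t_N=T$, with $N=1$ if $\T=\{T\}$. Define backwards
\[
\eta_N=U_T,\qquad c_k=\E^G_{t_k,t_{k+1}}[\eta_{k+1}],\qquad \eta_k=U_{t_k}\wedge c_k .
\]
Let $\vartheta'$ be $\vartheta$ rounded up to $\{t_1,\dots,t_N\}$. By comparison, $c_0\le\E^G_{0,\vartheta'}[U_{\vartheta'}]$. By $L^2$ stability we may choose the grid so that $c_0\le\E^G_{0,\vartheta}[U_\vartheta]+\eps$. We construct a system with $J_G=c_0$.

Let $z$ be the concatenation of the martingale parts of these $N$ equations, and let $\tau$ be the first $t_k$, $k\ge1$, with $\eta_k=U_{t_k}$. Put $q_t=\nabla_zG(t,z_t)$, and let $Q$ be the measure under which $W=B-\int q\,dt$ is a Brownian motion. Since $\eta_k=c_k$ when $0<t_k<\tau$, we have
\begin{equation}\label{c0}
c_0=E^Q\Big[U_\tau(B)+\int_0^\tau\big(G(t,z_t)-z_t\cdot q_t\big)dt\Big].
\end{equation}
Let $D$ be the Malliavin derivative, and put $m_s=\sum_k1_{\{\tau=t_k\}}D_sU_{t_k}$. By (A3) in the appendix, $\sup_s|m_s|$ has all moments, $m_s=0$ for $s>\tau$, and
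\[
U_\tau(B+h)\le U_\tau(B)+\int_0^Tm\cdot\dot h\,ds\qquad\text{for all }h\in\mathrm{Lip}.
\]
Hence the supremum that defines $\Phi(\tau,W,m)$ is attained at $B-W$, and
\begin{equation}\label{fen}
\Phi(\tau,W,m)=U_\tau(B)-\int_0^\tau m\cdot q\,dt .
\end{equation}
For $k<N$ the chain rule gives $D\eta_k=1_{\{U_{t_k}\le c_k\}}DU_{t_k}+1_{\{U_{t_k}>c_k\}}Dc_k$. Together with (A4), a backward induction shows that $D_s\eta_k=E^Q[m_s|\F_{t_k}]$ on $\{\tau\ge t_k\}$, for $s\le t_k$. This event belongs to $\F_{t_{k-1}}$. So (A4) gives $z_s=E^Q[m_s|\F_s]$ on it, for $t_{k-1}<s\le t_k$.

Thus $(W,\tau,m)$ is a dual system under $Q$, with $Z=z1_{[0,\tau]}$. By (\ref{c0}) and (\ref{fen}), its cost is $c_0$.
\end{proof}

\subsection{Passage to the constraint: Proof of Theorem \ref{dual}}

\textbf{Step 1.} Take a feasible system with $J_g<\infty$. We find $\tau^*$ with values in $\T$ such that $\E^{g_\Gamma}_{0,\tau^*}[U_{\tau^*}]\le J_g$. Feasibility gives $J_{g_n}=J_g$ for all $n$.

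If $\T=\{T\}$, Lemma \ref{weak} gives $\E^{g_n}_{0,T}[U_T]\le J_g$, and Proposition \ref{pen} concludes.

If $\T=[0,T]$, let $y^n$ solve the BSDE with coefficient $g_n$ reflected at the upper obstacle $U$, see (A2). It satisfies (\ref{sub}), so $y_0^n\le J_g$. As $y^n$ increases with $n$, the times $\tau_n=\inf\{t:y^n_t=U_t\}$ decrease to a stopping time $\tau^*$. For $k\le n$,
\[
\E^{g_k}_{0,\tau_n}[U_{\tau_n}]\le\E^{g_n}_{0,\tau_n}[U_{\tau_n}]=y_0^n\le J_g .
\]
Let $n\to\infty$ by $L^2$ stability, and then let $k\to\infty$ by Proposition \ref{pen}.

\medskip\noindent\textbf{Step 2.} Assume $V<\infty$. We find a feasible system with $J_g\le V$. With Step 1 this proves all the assertions.

By mollification, choose Lipschitz coefficients $G_n$, of class $C^1$ in $z$, with $g_n-1/n\le G_n\le g_n$. Since $\E^{G_n}\le\E^{g_\Gamma}$, Lemma \ref{strong} gives dual systems with
\begin{equation}\label{appr}
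E\Big[\Phi(\tau^n,W^n,m^n)+\int_0^{\tau^n}(g+nd_\Gamma)(t,Z^n_t)\,dt\Big]\le V+\frac{T+2}n .
\end{equation}
Put $|m|_*=\sup\{\int_0^T m\cdot\dot h\,dt:h\in\mathrm{Lip},\ \|h\|\le1\}$. If $|m|_*<\infty$, then $m_t=\varrho((t,T])$ a.e. for a vector measure $\varrho$ of total variation $|m|_*$. So $|m_t|\le|m|_*$, and the sets $\{|m|_*\le R\}$ are compact in $L^1$ by Helly's theorem. With $\Psi_R(\omega)=C_0e^{C_0(\|\omega\|+R)}$, assumption (\ref{U}) gives
\[
\Phi\ge-\Psi_0,\qquad \Phi\ge R|m|_*-\Psi_R\quad(R>0).
\]
Take $R=\mu T+1$ and use $E\int_0^T|Z^n|dt\le TE|m^n|_*$. Then (\ref{appr}) shows that $E|m^n|_*$ is bounded, and hence that
\begin{equation}\label{bd}
E[(\Phi+\Psi_0)(\tau^n,W^n,m^n)]\le C,\qquad E\int_0^{\tau^n}d_\Gamma(Z^n_t)\,dt\le C/n .
\end{equation}
For every event $S$ and every $R$ we obtain $R\,E[|m^n|_*1_S]\le C+E[\Psi_R(W^n)1_S]$. So the variables $|m^n|_*$ are uniformly integrable. By Jensen's inequality, so are the variables $\int_0^T|Z^n|dt$.

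For a.e. $t$, $Z^n_t$ equals the RCLL optional projection of $\varrho^n((t,T])$. The conditional variation of this projection is at most $E|m^n|_*$. By (A5) the laws of $Z^n$ are tight for convergence in measure. By Doob's inequality $\operatorname{ess\,sup}_t|Z^n_t|$ is bounded in probability, so these laws are tight in $L^1$. Along a subsequence, $(W^n,\tau^n,m^n,Z^n)$ therefore converges in law in $\Omega\times\T\times L^1\times L^1$ to some $(W,\tau,m,Z)$.

Let $(\mathcal G_t)$ be the usual augmentation of the filtration of the continuous process $\Theta_t=(W_t,\tau\wedge t,\int_0^tZ\,ds)$. Then $\tau$ is a stopping time and $Z$ has a predictable version. Let $s<t$, $\lambda\in\R^d$, and let $\chi$ be a bounded continuous function of $\Theta|_{[0,s]}$. The identities
\[
E\big[\chi\,e^{i\lambda\cdot(W_t-W_s)}\big]=e^{-|\lambda|^2(t-s)/2}E[\chi],\qquad E\Big[\chi\int_s^t(m_r-Z_r)\,dr\Big]=0
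\]
hold for each $n$, and they pass to the limit by uniform integrability. The first says that $W$ is a $(\mathcal G_t)$-Brownian motion. The second says that $Z$ is the conditional expectation of $m$ given the predictable $\sigma$-field. So the limit is a dual system.

The maps $(\tau,Z)\mapsto\int_0^\tau g(t,Z_t)dt$ and $(\tau,Z)\mapsto\int_0^\tau d_\Gamma(Z_t)dt$ are continuous on $\T\times L^1$, with linear growth. Their expectations thus converge, and (\ref{bd}) shows that the limit is feasible. Finally $\Phi+\Psi_0$ is nonnegative and lower semicontinuous, and the law of $W^n$ is fixed. So (\ref{appr}) gives $J_g\le V$. \hfill$\Box$

\section{Unrectifiable constraints}

\subsection{The buy-and-hold theorem}

From now on $g=0$; that is, prices are discounted and $P$ is the pricing measure. The prices $X_t=x_0+\int_0^t\sigma_s\,dB_s$ stay in an open convex set $\X\subset\R^d$. We assume that, for each compact $K\subset\X$,
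\begin{equation}\label{M}
|\sigma_t|\le C(1+|X_t|),\qquad |\sigma_t^{-1}|\le C_K\ \text{ when }X_t\in K .
\end{equation}
No Markov property is required. Writing $z=\sigma^\top\pi$, a $\Gamma$--supersolution is a wealth process $y_t=y_0+\int_0^t\pi\cdot dX-A_t$ whose portfolio $\pi$ stays in $\Gamma$.

Recall that $\Gamma$ is \emph{purely unrectifiable} if it meets every Lipschitz curve in a set of zero length. Examples are countable sets and products of Lebesgue null subsets of $\R$. For $d=1$ the condition means that $\Gamma$ is Lebesgue null.

\begin{theorem}\label{bh}
Assume (\ref{M}), and let $\Gamma$ be closed and purely unrectifiable. Let $L$ be continuous on $[0,T]\times\X$, and let $y$ be a $\Gamma$--supersolution on $[0,T]$ with $y_t\ge L(t,X_t)$ for $t<T$. Then there is $p\in\Gamma$ such that
\[
y_0+p\cdot(x-x_0)\ge L(t,x)\qquad\text{for all }(t,x)\in[0,T]\times\X .
\]
So the superhedging price of the American claim $L$ is
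\[
\inf_{p\in\Gamma}\ \sup_{t,x}\ \{L(t,x)-p\cdot(x-x_0)\}.
\]
For Lipschitz $f$, the same formula with $f(x)$ in place of $L(t,x)$ gives $\E^{g_\Gamma}_{0,T}[f(X_T)]$.
\end{theorem}

The European statement is a special case of the first assertion. Indeed $y$ is a supermartingale, so $y_T\ge f(X_T)$ and (\ref{M}) imply
\begin{equation}\label{Lf}
y_t\ge L_f(t,X_t),\qquad L_f(t,x)=f(x)-C(1+|x|)\sqrt{T-t}.
\end{equation}
Corollary \ref{sharp} below shows that, for $d=1$, the condition on $\Gamma$ is also necessary.

\subsection{Semiconcave minorants of a supersolution}

The next lemma holds for every closed $\Gamma$. It applies the inf-convolution of viscosity theory (cf. \cite{CIL}) directly to the process $y$. The last part of its proof is a variant of the supersolution argument for stochastic targets (cf. \cite{ST}). A function is \emph{semiconcave} if it becomes concave after a quadratic polynomial is subtracted. The symbol $\nabla$ refers to the variable $x$.

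\begin{lemma}\label{minor}
Assume (\ref{M}), and let $y$ and $L$ be as in Theorem \ref{bh}. Let $O$ be an open set with compact closure in $(0,T)\times\X$, and let $\eta>0$. There is a semiconcave function $v(t,x)$ such that
\begin{itemize}
\item[(a)] $v\ge L-\eta$ on $O$;
\item[(b)] a.s., $y_t\ge v(t,X_t)$ whenever $(t,X_t)\in O$;
\item[(c)] $\nabla v\in\Gamma$ and $v_t\le C|\nabla^2v|$ at a.e. point of $O$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\bar X_s=(s,X_s)$. Choose $r>0$ such that the closed $5r$-neighbourhood $N$ of $O$ lies in $(0,T)\times\X$. For $\lambda>0$ and $\zeta\in\R^{1+d}$ put
\[
v(\zeta)=\essinf\big\{y_s(\omega)+\lambda|\bar X_s(\omega)-\zeta|^2:\ \bar X_s(\omega)\in N\big\},
\]
where the essential infimum refers to $ds\times dP$.

Every ball in $N$ is visited by $\bar X$ on a set of positive $ds\times dP$ measure. To see this, let $\gamma$ be a Lipschitz path in $\X$ from $x_0$ whose graph passes through the centre, and let $\delta>0$ be small. By (\ref{M}), under an equivalent measure $X$ has drift $\dot\gamma-k(X-\gamma)$ until $|X-\gamma|$ reaches $\delta$. The drift of $|X-\gamma|^4$ is then at most $C/k$. So $\delta$ is reached with probability at most $CT/(k\delta^4)$, which is less than $1$ for large $k$.

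It follows that $v$ is finite. It is semiconcave, because $v-\lambda|\zeta|^2$ is an essential infimum of affine functions. By continuity in $\zeta$ and right continuity in $s$ we have, a.s.,
\begin{equation}\label{conv}
y_s+\lambda|\bar X_s-\zeta|^2\ge v(\zeta)\quad\text{for all $\zeta$ and all $s$ with }\bar X_s\in\operatorname{int}N .
\end{equation}
This gives (b). Since $y_s\ge L(\bar X_s)$ and $L$ is uniformly continuous on $N$, (a) holds for large $\lambda$.

Cover $O$ by finitely many balls of radius $r$ centred in $O$. For some constant $M$, each ball is visited with $y_s\le M$ on a set of positive measure. So $v\le M+4\lambda r^2$ on $O$. We take $\lambda$ so large that also $5\lambda r^2>M+1-\min_NL$. Then, for $\zeta_0\in O$, the pairs $(s,\omega)$ that come within $1$ of the infimum $v(\zeta_0)$ satisfy $|\bar X_s-\zeta_0|\le3r$. By compactness there is $\zeta_1$ with $|\zeta_1-\zeta_0|\le3r$ such that, for every $\delta>0$, the set
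\begin{equation}\label{near}
\big\{|\bar X_s-\zeta_1|<\delta,\ \ y_s<v(\zeta_0)-\lambda|\zeta_1-\zeta_0|^2+\delta\big\}
\end{equation}
has positive measure.

By Alexandrov's theorem, $v$ has a second order Taylor polynomial $\mathsf P$ at a.e. $\zeta_0\in O$. Fix such a point and $\kappa>0$, and put
\[
\psi(\zeta)=\mathsf P(\zeta-\zeta_1+\zeta_0)-\lambda|\zeta_1-\zeta_0|^2-2\kappa|\zeta-\zeta_1|^2,\qquad\Delta_s=y_s-\psi(\bar X_s).
\]
Take $\zeta=\bar X_s-\zeta_1+\zeta_0$ in (\ref{conv}). We get $\Delta_s\ge\kappa|\bar X_s-\zeta_1|^2$ whenever $|\bar X_s-\zeta_1|\le r'$, for some $r'\in(0,r)$. By It\^o's formula,
\[
d\Delta=b\,ds+\sigma^\top(\pi-\nabla\psi)\cdot dB-dA,\qquad b=-\psi_t-\tfrac12\operatorname{tr}(\sigma\sigma^\top\nabla^2\psi),
\]
and $b\le-\psi_t+C|\nabla^2\psi|$ in $N$, with $C$ depending only on $N$.

Suppose that $\nabla\psi(\zeta_1)\notin\Gamma$, or that $\psi_t(\zeta_1)>C|\nabla^2\psi(\zeta_1)|$. Decrease $r'$. In the first case $|\sigma^\top(\pi-\nabla\psi)|$ is bounded away from zero in the ball $|\zeta-\zeta_1|\le r'$, and in the second case $b\le0$ there. In both cases $b\le k|\sigma^\top(\pi-\nabla\psi)|$ in this ball, for a constant $k$. By (\ref{near}), there are a time $s$ and an event $S\in\F_s$ of positive probability on which $\bar X_s$ is inside the ball and $\Delta_s<\kappa r'^2$. By Lemma \ref{gir}, $1_S\Delta$ is a supermartingale, under an equivalent measure, from $s$ until $\bar X$ leaves the ball. This happens before $T$, and at that time $\Delta\ge\kappa r'^2$ on $S$. We have a contradiction.

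So $\nabla v(\zeta_0)\in\Gamma$ and $v_t(\zeta_0)\le C|\nabla^2v(\zeta_0)-4\kappa I|$. Letting $\kappa\to0$ gives (c).
\end{proof}

\subsection{Concavity of the minorants: Proof of Theorem \ref{bh}}

Let $\X_k$ be open convex sets with compact closure in $\X$ that increase to $\X$. Let $v_k$ be given by Lemma \ref{minor} for $O_k=(1/k,T-1/k)\times\X_k$ and $\eta=1/k$.

We claim that $\nabla^2v_k=0$ a.e. in $O_k$. By Alexandrov's theorem and (c), there is a set $S\subset O_k$ of full measure such that $\nabla v_k$, restricted to $S$, takes values in $\Gamma$ and is differentiable at each point, with spatial derivative $\nabla^2v_k$. Consider a line parallel to the axis $x_i$ which meets $O_k\setminus S$ in a null set. Its intersection with $S$ is a countable union of measurable sets on each of which $\nabla v_k$ agrees with a Lipschitz curve (\cite[3.1.8]{Fed}). The image of each such set lies in $\Gamma$, so it has zero length. By the area formula, $\partial_i\nabla v_k=0$ a.e. on the line. Fubini's theorem proves the claim.

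The singular part of the distributional Hessian of a semiconcave function is negative semidefinite. So $v_k$ is concave in $x$ on $O_k$. By (c), $\partial_tv_k\le0$ a.e., and since $v_k$ is locally Lipschitz it is nonincreasing in $t$.

Fix $\omega$ for which (b) holds for all $k$, and let $s_k=2/k$. For large $k$, choose $(t_k,x_k)\in O_k$ within $1/k$ of $(s_k,X_{s_k})$, with $p_k=\nabla v_k(t_k,x_k)\in\Gamma$ and $v_k(t_k,x_k)\le y_{s_k}+1/k$. For $(t,x)\in O_k$ with $t\ge t_k$,
\[
L(t,x)-\tfrac1k\le v_k(t,x)\le v_k(t_k,x)\le y_{s_k}+\tfrac1k+p_k\cdot(x-x_k).
\]
Here $t_k\to0$, $x_k\to x_0$ and $y_{s_k}\to y_0$. Letting $x$ range over a small ball around $x_0$, we see that $(p_k)$ is bounded. Any limit point $p$ belongs to $\Gamma$ and has the required property. The price formulas follow, since $y_0+p\cdot(X_t-x_0)$ is a $\Gamma$--supersolution. \hfill$\Box$

\section{One risky asset: the Stefan problem}

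\subsection{The equation of the $g_\Gamma$--solution}

Let $d=1$. We consider two cases: $\X=\R$ with $\rho(x)=1$, and $\X=(0,\infty)$ with $\rho(x)=x$. The price satisfies
\[
dX_t=\rho(X_t)\nu(t,X_t)\,dB_t,\qquad a=\tfrac12\rho^2\nu^2 .
\]
The volatility $\nu>0$ is smooth and bounded away from zero, and $\partial_t^j(\rho\partial_x)^k\nu$ is bounded for all $j,k\ge0$. Constant $\nu$ gives the Bachelier and Black--Scholes models. Assumption (\ref{M}) holds, and for $t>0$ the law of $X_t$ is equivalent to Lebesgue measure on $\X$.

For a closed interval $I$ put $\delta_I(r)=\sup_{p\in I}pr$. The \emph{face-lift} of $f$ is
\begin{equation}\label{face}
\hat f=\inf_If^I,\qquad f^I(x)=\sup_{x'\in\X}\{f(x')-\delta_I(x'-x)\},
\end{equation}
where $I$ runs over the connected components of $\Gamma$, including single points. A \emph{solution} of (\ref{stefan}) is a continuous function on $[0,T]\times\X$, Lipschitz in $x$ uniformly in $t$, that satisfies the equation in the sense of distributions.

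\begin{theorem}\label{main}
Let $\Gamma\subset\R$ be any nonempty closed set, and let $f$ be Lipschitz. Exactly one of the following holds.
\begin{itemize}
\item[(i)] $\hat f\equiv+\infty$, and no $\Gamma$--supersolution satisfies $y_T\ge f(X_T)$.
\item[(ii)] $\hat f$ is Lipschitz, equation (\ref{stefan}) has a unique solution $u$ with $u(T,\cdot)=\hat f$, and the $g_\Gamma$--solution with terminal value $f(X_T)$ is
\[
y_t=u(t,X_t),\qquad \pi_t=u_x(t,X_t),\qquad t<T .
\]
\end{itemize}
\end{theorem}

\begin{corollary}\label{sharp}
Buy-and-hold gives the superhedging price of every Lipschitz claim $f(X_T)$ if and only if $\Gamma$ is Lebesgue null.
\end{corollary}

We prove both statements in Subsection \ref{sproof}.

\subsection{Four lemmas}

\begin{lemma}\label{hat}
Let $f$ be $\Lambda$-Lipschitz. Each $f^I$ is either identically $+\infty$, or finite with all its difference quotients in $I$. The function $\hat f\ge f$ is either identically $+\infty$ or Lipschitz.
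\end{lemma}

\begin{proof}
If $I$ meets $[-\Lambda,\Lambda]$, then $f^I=f^{I'}$ with $I'=I\cap[-\Lambda,\Lambda]$. Subadditivity of $\delta_{I'}$ gives $f^I(x')\le f^I(x)+\delta_{I'}(x'-x)$. If $I\subset(\Lambda,\infty)$ and $\X=(0,\infty)$, then $f^I(x)=f(0+)+x\min I$. In the remaining cases $f^I\equiv+\infty$. Both assertions follow.
\end{proof}

\begin{lemma}\label{term}
If $y$ is a $\Gamma$--supersolution with $y_T\ge f(X_T)$, then $y_{T-}\ge\hat f(X_T)$.
\end{lemma}

\begin{proof}
First let $v$ be semiconcave on an open interval, with $v'\in\Gamma$ a.e. As $v'$ is continuous on the set where it exists, $v'\in\Gamma$ on that whole set. Let $I$ be the component containing $v'(x)$. Suppose that $v'(x')>\sup I$ for some $x'>x$. Choose $q\notin\Gamma$ between $\sup I$ and $v'(x')$. The function $r\mapsto v(r)-qr$ attains its minimum over $[x,x']$ at an interior point. A semiconcave function is differentiable at a local minimum, so $q\in\Gamma$, a contradiction. Thus $v'\le\sup I$ to the right of $x$, and likewise $v'\ge\inf I$ to the left. This means that
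\begin{equation}\label{cone}
v(x')\le v(x)+\delta_I(x'-x)\qquad\text{for all }x'.
\end{equation}

Now take $O_k$ and $v_k$ as in the proof of Theorem \ref{bh}, for the obstacle $L_f$ of (\ref{Lf}). Fix $\omega$ outside a null set, and let $s_k=T-2/k$. Choose $(t_k,x_k)\in O_k$ within $1/k$ of $(s_k,X_{s_k})$ such that (\ref{cone}) applies to $v_k(t_k,\cdot)$ at $x_k$, and $v_k(t_k,x_k)\le y_{s_k}+1/k$. We get components $I_k$ with
\[
L_f(t_k,x')\le y_{s_k}+2/k+\delta_{I_k}(x'-x_k),\qquad x'\in\X_k .
\]
This inequality prevents $I_k$ from escaping to $+\infty$ or $-\infty$. Along a subsequence, the endpoints of $I_k$ thus converge in $[-\infty,\infty]$ to those of a nonempty closed interval of $\R$. Since $\Gamma$ is closed, this interval lies in a component $I$. In the limit, $f(x')\le y_{T-}+\delta_I(x'-X_T)$ for $x'\ne X_T$. For $x'=X_T$ this follows from (\ref{Lf}). So $y_{T-}\ge f^I(X_T)$.
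\end{proof}

\begin{lemma}\label{stab}
Let $u,\bar u$ solve (\ref{stefan}) with nondecreasing $1$-Lipschitz functions $\beta,\bar\beta$. Suppose that $|u_x|,|\bar u_x|\le\Lambda$, and that $|\beta-\bar\beta|\le\eta\le1$ on $[-\Lambda,\Lambda]$. With $\varpi(x)=(1+x^2)^{-2}$,
\[
\sup_t\int_\X(u-\bar u)^2(t,x)\,\varpi\,dx\le C\Big(\eta+\int_\X(u-\bar u)^2(T,x)\,\varpi\,dx\Big),
\]
where $C$ depends only on $\Lambda$, $\nu$ and $T$.
\end{lemma}

\begin{proof}
Put $e=u-\bar u$, $b=\beta(u_x)-\bar\beta(\bar u_x)$ and $b_0=\beta(u_x)-\beta(\bar u_x)$. Then $e_t=-ab_x$, $|b-b_0|\le\eta$ and $e_xb_0\ge b_0^2$. Also $\int a\varpi<\infty$ and $|(a\varpi)_x|\le C\sqrt a\,\varpi$.

We have $e\in L^2(0,T;H^1_{loc})$ and $e_t\in L^2(0,T;H^{-1}_{loc})$. So we may test the equation with $e\varpi$ times a cutoff function. The cutoff can be removed, because $eba\varpi$ tends to zero at both ends of $\X$. Young's inequality then gives
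\begin{align*}
-\frac12\frac d{dt}\int e^2\varpi&=-\int a\varpi\,e_xb-\int(a\varpi)_x\,eb\\
&\le-\int a\varpi\,b_0^2+C\eta+C\int\sqrt a\,\varpi\,|e|(|b_0|+\eta)\ \le\ C\eta+C\int e^2\varpi .
\end{align*}
Gronwall's lemma concludes.
\end{proof}

A function $h$ is \emph{quasiconcave} if $h(x_2)\ge h(x_1)\wedge h(x_3)$ whenever $x_1<x_2<x_3$. The next proof follows the three particle argument used by Hobson \cite{Hob} for convexity.

\begin{lemma}\label{qc}
Let $\xi$ be a diffusion in $\X$. Let $h$ be continuous on $[0,T]\times\X$, and suppose that $h(s,\xi_s)$ is a martingale for every starting point. If $h(T,\cdot)$ is quasiconcave, so is $h(t,\cdot)$ for every $t$.
\end{lemma}

\begin{proof}
Start independent copies $\xi^1,\xi^2,\xi^3$ at time $t$ from $x_1<x_2<x_3$. For $c\in\R$ the process
\[
N_s=(h(s,\xi^1_s)-c)^+\,(c-h(s,\xi^2_s))^+\,(h(s,\xi^3_s)-c)^+
\]
is a product of independent nonnegative submartingales, hence a submartingale. It vanishes when $\xi^2$ first meets $\xi^1$ or $\xi^3$. If there is no meeting, it vanishes at $T$. By optional stopping, $N_t=0$ for every $c$.
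\end{proof}

\subsection{Construction and minimality: Proof of Theorem \ref{main}}\label{sproof}

Case (i) follows from Lemma \ref{term}. By Lemma \ref{hat} we may now assume that $\hat f$ is Lipschitz. Uniqueness of $u$ follows from Lemma \ref{stab}.

\medskip\noindent\textbf{Step 1: approximation.} For $0<\eps<1$ choose a smooth $\theta_\eps:\R\to[\eps,1]$, with bounded derivatives, such that $\theta_\eps=1$ on $\Gamma$ and $\theta_\eps\to1_\Gamma$ pointwise. Then $\beta_\eps(p)=\int_0^p\theta_\eps$ converges to $\beta$ locally uniformly. With $\mathsf N$ a standard Gaussian variable, put
\[
\varphi_\eps(x)=E\hat f(x+\eps\mathsf N)\quad\text{or}\quad\varphi_\eps(x)=E\hat f\big(xe^{\eps\mathsf N-\eps^2/2}\big),
\]
according to whether $\X=\R$ or $\X=(0,\infty)$. Then $|\varphi_\eps-\hat f|\le C_1\eps\rho$, and each $(\rho\partial_x)^k\varphi_\eps'$ is bounded. The derivative $\varphi_\eps'$ is bounded uniformly in $\eps$, and it lies in the convex hull of $\Gamma$ by Lemma \ref{hat}.

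In the variable $r=x$, respectively $r=\log x$, the equation $v_t+(a\theta_\eps(v)v_x)_x=0$ becomes
\[
v_t+\big(\tfrac12\nu^2\theta_\eps(v)v_r\big)_r+\tfrac12\rho'\nu^2\theta_\eps(v)v_r=0 .
\]
By (A6) it has a classical solution with $v(T,\cdot)=\varphi_\eps'$, such that $\rho v_x$ is bounded and $\inf\varphi'_\eps\le v\le\sup\varphi_\eps'$. The function $w^\eps=\varphi_\eps+\int_t^Ta\theta_\eps(v)v_x\,ds$ has $w^\eps_x=v$ and satisfies
\begin{equation}\label{reg}
w^\eps_t+a\,\theta_\eps(w^\eps_x)\,w^\eps_{xx}=0 .
\end{equation}
This is (\ref{stefan}) with $\beta_\eps$. In the same way let $\underline w^\eps$ solve (\ref{reg}) with terminal value $\varphi_\eps-C_1\eps\rho\le\hat f$. All these functions have a common Lipschitz constant in $x$. By Lemma \ref{stab}, they have a common limit $u$, which is continuous and Lipschitz in $x$, and
\begin{equation}\label{unif}
\sup_{t,x}\frac{|w^\eps-u|+|\underline w^\eps-u|}{1+x^2}\to0,\qquad u(T,\cdot)=\hat f .
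\end{equation}

Let $d\xi=(2a\theta_\eps(w^\eps_x))^{1/2}(s,\xi)\,dB$. The coefficient is Lipschitz in $x$ and bounded by $C\rho$. So $\xi$ stays in $\X$, and its moments are bounded uniformly in $\eps$. For every affine function $\ell(x)$, the process $(w^\eps-\ell)(s,\xi_s)$ is a martingale. Optional stopping and (\ref{unif}) give the following maximum principle.

\smallskip\noindent\textbf{(MP)} \emph{Let $t_0<t_1$, and let $J$ be $\X$, $\X\cap[\bar x,\infty)$ or $\X\cap(-\infty,\bar x]$. Suppose that $u\le\ell$ on $\{t_1\}\times J$ and, in the last two cases, on $[t_0,t_1]\times\{\bar x\}$. Then $u\le\ell$ on $\{t_0\}\times J$. The same holds with $\ge$.}

\medskip\noindent\textbf{Step 2: the equation and the supermartingale property.} Let $q\notin\Gamma$. By Lemma \ref{hat} each finite $f^I(x)-qx$ is monotone, so their infimum $\hat f(x)-qx$ is quasiconcave. Apply Lemma \ref{qc} first to the Gaussian smoothing and then to $\xi$. We find that
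\begin{equation}\label{quasi}
x\mapsto w^\eps(t,x)-qx\quad\text{is quasiconcave for all $t$ and all }q\notin\Gamma .
\end{equation}
Such a function has no strict local minimum. Hence $w^\eps_{xx}\le0$ wherever $w^\eps_x\notin\Gamma$, and so $(1-\theta_\eps(w^\eps_x))w^\eps_{xx}\le0$ everywhere. By It\^o's formula and (\ref{reg}), $y^\eps_t=w^\eps(t,X_t)$ satisfies
\[
dy^\eps=w^\eps_x\,dX-dA^\eps,\qquad dA^\eps=-a\big(1-\theta_\eps(w_x^\eps)\big)w^\eps_{xx}\,dt\ge0 .
\]
Since $w^\eps_x$ is uniformly bounded, $A^\eps_T$ is bounded in $L^2$. By (\ref{unif}), $\sup_t|y^\eps_t-u(t,X_t)|\to0$ in $L^2$. It\^o's formula for $(y^\eps-y^{\eps'})^2$ gives
\[
E\int_0^T(w^\eps_x-w^{\eps'}_x)^2d\langle X\rangle\le E(y_T^\eps-y_T^{\eps'})^2+2E\big[\sup_t|y_t^\eps-y_t^{\eps'}|\,(A^\eps_T+A^{\eps'}_T)\big]\to0 .
\]
As $X_t$ has a positive density, $w^\eps_x$ converges locally in measure, and the limit must be $u_x$. So $\beta_\eps(w^\eps_x)\to\beta(u_x)$ in $L^1_{loc}$, and $u$ solves (\ref{stefan}). Moreover
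\begin{equation}\label{dec}
u(t,X_t)=u(0,x_0)+\int_0^tu_x(s,X_s)\,dX_s-A_t,
\end{equation}
with $A$ continuous and increasing.

\medskip\noindent\textbf{Step 3: the constraint.} We show that $u_x\in\Gamma$ a.e. In the language of the Stefan problem, no mushy region is created (cf. \cite{GZ} for the classical case). By Step 1, $u_x$ lies in the convex hull of $\Gamma$. So it is enough to exclude each bounded component $(\alpha,\gamma)$ of $\R\setminus\Gamma$.

Let $M$ be the set of $(t,x)\in[0,T]\times\X$ at which both of the following statements fail:
\begin{align}
u(t,x')&\le u(t,x)+\alpha(x'-x)\quad\text{for all }x'\ge x,\label{right}\\
u(t,x')&\le u(t,x)+\gamma(x'-x)\quad\text{for all }x'\le x.\label{left}
\end{align}
The set $M$ is relatively open. Outside $M$ we have $u_x\le\alpha$ or $u_x\ge\gamma$ wherever $u_x$ exists. So it suffices to show that $M$ has no point with $t>0$.

First, $M$ has no point with $t=T$. Indeed $\hat f=f_-\wedge f_+$, where $f_-$ and $f_+$ are the infima of $f^I$ over the components to the left and to the right of the gap. If $\hat f(x)=f_-(x)$, then (\ref{right}) holds by Lemma \ref{hat}. Otherwise (\ref{left}) holds.

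Next, $u(t,x)-\alpha x$ and $u(t,x)-\gamma x$ are quasiconcave in $x$, as limits of the functions in (\ref{quasi}). If (\ref{right}) fails for some $x'>x$, it follows that $u(t,r)-\alpha r\ge u(t,x)-\alpha x$ for $r\in[x,x']$. So $u_x(t,x)\ge\alpha$ if this derivative exists. In the same way the failure of (\ref{left}) gives $u_x\le\gamma$. Since $\beta$ is constant on $[\alpha,\gamma]$, equation (\ref{stefan}) gives $u_t=0$ in the open set $M\cap\{t>0\}$.

Suppose that $(t_0,\bar x)\in M$ with $t_0>0$. Let $t_1\le T$ be the first later time with $(t_1,\bar x)\notin M$. Then $u(\cdot,\bar x)$ is constant on $[t_0,t_1]$. One of (\ref{right}), (\ref{left}) holds at $(t_1,\bar x)$, and by (MP) the same one holds at $(t_0,\bar x)$. This is a contradiction.

By (\ref{dec}), $u(t,X_t)$ is therefore a $\Gamma$--supersolution with terminal value $\hat f(X_T)\ge f(X_T)$.

\medskip\noindent\textbf{Step 4: minimality.} Let $y$ be any $\Gamma$--supersolution with $y_T\ge f(X_T)$, and replace $y_T$ by $y_{T-}$. Put $w=\underline w^\eps$ and $\Delta_t=y_t-w(t,X_t)$. By Lemma \ref{term}, $\Delta_T\ge0$. We have
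\[
d\Delta=-a\big(1-\theta_\eps(w_x)\big)w_{xx}\,dt+\rho\nu(\pi-w_x)\,dB-dA .
\]
Since $\pi\in\Gamma$, we have $\theta_\eps(\pi)=1$, so $1-\theta_\eps(w_x)\le C_\eps|\pi-w_x|$. Also $a|w_{xx}|\le C_\eps\rho\nu$. Thus Lemma \ref{gir} applies, and $\Delta\ge0$. Letting $\eps\to0$ gives $y_t\ge u(t,X_t)$ for $t<T$. \hfill$\Box$

\begin{proof}[Proof of Corollary \ref{sharp}]
Theorem \ref{bh} gives one direction. If $\Gamma$ has positive measure, choose $p_1<p_2$ in $\Gamma$ with $\beta(p_1)<\beta(p_2)$, and let $f(x)=\min_ip_i(x-x_0)$. Then $\hat f=f$, the buy-and-hold price is $0$, and $u\le f$ by (MP).

Suppose that $u(0,x_0)=0$, and let $q=(p_1+p_2)/2$. By (MP), $\sup_x\{u(t,x)-q(x-x_0)\}\ge0$ for every $t$. Since $u\le f$, this forces $u(t,x_0)=0$. Now (MP) on each side of $x_0$ gives $u\equiv f$. But $f$ does not solve (\ref{stefan}), because $\beta(f')$ is not constant. So $u(0,x_0)<0$.
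\end{proof}

\section{Applications: option pricing with nonconvex constraints}

We begin with the buyer of an American option. In the Black--Scholes market with $d$ stocks and constant volatility matrix $\Sigma$, a closed constraint $\Gamma'$ on the discounted amounts invested reads $z\in\Gamma=\Sigma^\top\Gamma'$. Each stock price is a convex function of $B$. So the discounted payoffs of basket calls, calls on the maximum, and fixed strike Asian and lookback calls are convex functionals of $B$. If $U$ is minus such a payoff, then (\ref{U}) holds and the buyer's price is $-V$. Theorem \ref{dual} gives this price and an optimal exercise time. For convex constraints on proportions, the buyer's price was characterized in \cite{KK}.

For the seller we take the market of Section 5. Write $\mathsf S_{s,t}\varphi$ for the value at time $s$ of the solution of (\ref{stefan}) that equals $\hat\varphi$ at time $t$.

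\begin{proposition}\label{amer}
Let $L$ be continuous on $[0,T]\times\X$, and Lipschitz in $x$ uniformly in $t$. Suppose that some square integrable $\Gamma$--supersolution stays above $L(t,X_t)$. Let $Y$ be the $g_\Gamma$--reflected solution of \cite{PX} with lower obstacle $L(t,X_t)$ and terminal value $L(T,X_T)$. For $t_k=k2^{-N}T$ define
\[
\varphi^N_{2^N}=L(T,\cdot),\qquad\varphi^N_k=L(t_k,\cdot)\vee\mathsf S_{t_k,t_{k+1}}\varphi^N_{k+1}.
\]
Then $\varphi_0^N(x_0)$ increases to $Y_0$.
\end{proposition}

\begin{proof}
By \cite[Theorem 4.1]{PX} and its proof, $Y$ is the increasing limit of the reflected solutions with coefficients $g_n$. So (A2) gives $Y_0=\sup_n\sup_\tau\E^{g_n}_{0,\tau}[L(\tau,X_\tau)]$. By $L^2$ stability we may restrict $\tau$ to the dyadic grids. Hence $Y_0=\sup_N\sup_nb_0^{n,N}$, where
\[
b^{n,N}_{2^N}=L(T,X_T),\qquad b_k^{n,N}=L(t_k,X_{t_k})\vee\E^{g_n}_{t_k,t_{k+1}}[b_{k+1}^{n,N}].
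\]
These variables lie below the given supersolution, and $b_0^{n,N}$ increases with $N$. If $\xi_n\uparrow\xi$ in $L^2$, then $\sup_n\E^{g_n}[\xi_n]=\sup_{n,j}\E^{g_n}[\xi_j]=\sup_n\E^{g_n}[\xi]$. So Proposition \ref{pen} and Theorem \ref{main} give $\sup_nb_k^{n,N}=\varphi_k^N(X_{t_k})$, by backward induction on $k$.
\end{proof}

\subsection{Some examples of American calls and puts}

\begin{example}[Convex payoffs]\label{cvx}
Consider the Black--Scholes model with a constraint on the number of shares. Let $L$ be continuous, uniformly Lipschitz and convex in $x$, with slope $\bar p$ at infinity for all $t$. Suppose that $\Gamma$ meets $[\bar p,\infty)$. Let $I$ be the component containing the first point of $\Gamma\cap[\bar p,\infty)$, and let $\alpha=\inf I$. Then $Y_0$ is the unconstrained price of the American option with payoff
\[
\hat L(t,x)=\max\{L(t,x),\ L(t,0+)+\alpha x\}.
\]
Indeed a buy-and-hold superhedge exists, so Proposition \ref{amer} applies. If $\varphi$ is convex and Lipschitz, with slope $\bar p$ or $\bar p\vee\alpha$ at infinity, then (\ref{face}) gives $\hat\varphi(x)=\max\{\varphi(x),\varphi(0+)+\alpha x\}$. The Black--Scholes price of $\hat\varphi$ is convex, has its slopes in $I$, and has slope $\bar p\vee\alpha$ at infinity. In particular it solves (\ref{stefan}). The functions $\hat\varphi_k^N$ are therefore the ordinary Bermudan prices of $\hat L$.

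The call $(x-ke^{-rt})^+$ has $\bar p=1$, and the put $(ke^{-rt}-x)^+$ has $\bar p=0$. If $\Gamma=N^{-1}\mathbb Z$ and $r\ge0$, their prices are $x_0$ and $k$, for every integer $N\ge1$.
\end{example}

\subsection{Some examples of buyer's prices}

The buyer's price of the European call is $-u(0,x_0)$, where $u$ corresponds to $f(x)=-(x-k)^+$. If $0$ and $-1$ belong to $\Gamma$, then $\hat f=f$.

\begin{example}[Fine constraints reduce the volatility]
In the Black--Scholes model with volatility $\nu$, fix $\theta\in[0,1)$ and let
\[
\Gamma^N=\bigcup_{j\in\mathbb Z}\Big[\frac jN,\frac{j+\theta}N\Big].
\]
Every position is within $1/N$ of an allowed one. Here $|\beta(p)-\theta p|\le1/N$. By Theorem \ref{main} and Lemma \ref{stab}, the buyer's price converges, as $N\to\infty$, to the Black--Scholes price with volatility $\nu\sqrt\theta$. By Example \ref{cvx} the seller's price of the American call stays equal to $x_0$.
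\end{example}

\begin{example}[Minimum position size]
Let $X=x_0+B$, $k=0$ and $\Gamma=\{0\}\cup\{|p|\ge\kappa\}$, with $0<\kappa<1$. Let $\mathcal N$ be the standard normal distribution function, and let $\lambda>0$ solve $\kappa\lambda\,\mathcal N(\lambda)=(1-\kappa)\mathcal N'(\lambda)$. The buyer's price is
\[
c(t,x)=\Big(x+\frac{1-\kappa}{\mathcal N(\lambda)}\,E\big[(x+B_{T-t})^-\big]\Big)1_{\{x>-\lambda\sqrt{T-t}\}} .
\]
Indeed, to the right of the curve $x=-\lambda\sqrt{T-t}$ we have $c_t+\frac12c_{xx}=0$ and $\kappa<c_x<1$. On the curve $c=0$, and the right derivative of $c$ is $\kappa$. So $c$ and $\beta(-c_x)$ are continuous across the curve, and $u=-c$ solves (\ref{stefan}). The curve is the melting front of Neumann's solution of the Stefan problem. The hedge jumps between $0$ and $-\kappa$ across it.
\end{example}

\section{Appendix}

We state the published results used above, in the form that we need.

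\smallskip\noindent\textbf{(A1) Monotonic limit theorem} (\cite[Section 2]{P99}). Let $G$ be a Lipschitz coefficient. Let $dy^n=-G(t,z^n)dt-dA^n+z^n\cdot dB$, with $(y^n,z^n,A^n)$ square integrable and $A^n$ continuous and increasing. Suppose that $y^n\uparrow y$ and $E\sup_t|y_t|^2<\infty$. Then $A^n_T$ is bounded in $L^2$, $y$ is RCLL and satisfies the same equation with some $z$ and some increasing $A$, and $z^n\to z$ in $L^p(dt\times dP)$ for $p<2$.

\smallskip\noindent\textbf{(A2) Reflected BSDEs} (\cite{EKPPQ}). Let $G$ be Lipschitz, and let $U$ be continuous and adapted with $E\sup_t|U_t|^2<\infty$. There is a unique square integrable solution of
\[
dy=-G(t,z)\,dt+dK+z\cdot dB,\quad y_T=U_T,\quad y\le U,\quad\int_0^T(U-y)\,dK=0,
\]
with $K$ continuous and increasing. It is increasing in $G$. By comparison, $y_0=\min_\tau\E^G_{0,\tau}[U_\tau]$, and the first time at which $y=U$ is optimal. The case of a lower obstacle is symmetric.

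\smallskip\noindent\textbf{(A3) Concave functionals} (\cite{Ph}, \cite[Chapter 5]{Bog}). A continuous concave $F$ on $\Omega$ is locally Lipschitz, hence a.s. G\^ateaux differentiable. If $|F(\omega)|\le Ce^{C\|\omega\|}$, then $F\in\mathbb D^{1,2}$, its G\^ateaux derivative is $h\mapsto\int_0^TD_sF\cdot\dot h_s\,ds$, and $|D_sF|\le C'e^{C\|B\|}$.

\smallskip\noindent\textbf{(A4) Malliavin derivative of a BSDE} (\cite[Proposition 5.3]{EPQ}). Let $G(t,z)$ satisfy (\ref{lip}) and be $C^1$ in $z$. Let $(y,z)$ solve the BSDE with terminal value $\xi\in\mathbb D^{1,2}\cap L^4$. Then $y_t\in\mathbb D^{1,2}\cap L^4$, the derivative $D_sy$ solves the linearized equation, and $z_s=D_sy_s$. So if $B-\int\nabla_zG(t,z_t)dt$ is a Brownian motion under $Q$, then
\[
D_sy_t=E^Q[D_s\xi|\F_t]\quad(s\le t),\qquad z_s=E^Q[D_s\xi|\F_s].
\]

\smallskip\noindent\textbf{(A5) Tightness} (\cite[Theorem 4]{MZ}). The conditional variation of an RCLL adapted process $Z$ is the supremum over partitions of $E|Z_T|+\sum_iE\big|E[Z_{t_{i+1}}-Z_{t_i}|\mathcal G_{t_i}]\big|$. If it is bounded along a sequence of processes, their laws are relatively compact when paths are given the topology of convergence in measure.

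\smallskip\noindent\textbf{(A6) Quasilinear equations} (\cite[Chapter V, Theorem 8.1]{LSU}). Let $\mathsf a(t,r,v)$, $\mathsf b(t,r,v)$ and $v_T(r)$ be smooth and bounded, with bounded derivatives, and let $\inf\mathsf a>0$. The equation $v_t+(\mathsf av_r)_r+\mathsf bv_r=0$ on $[0,T]\times\R$, with terminal value $v_T$, has a classical solution with $v,v_t,v_r,v_{rr}$ bounded and continuous. By the maximum principle, $\inf v_T\le v\le\sup v_T$.

\begin{proof}[Proof of Proposition \ref{pen}]
Monotonicity in $n$ is the comparison theorem. Let $\bar y$ be a $\Gamma$--supersolution with $\bar y_\tau\ge\xi$ and martingale part $\bar z$. Since $g_n(t,\bar z)=g(t,\bar z)$, Lemma \ref{gir} applies to $\bar y-y^n$ with $k=\mu+n$. It gives $\bar y\ge y^n$.

Suppose now that $\sup_ny_0^n<\infty$. It remains to show that $y=\sup_ny^n$ is a $\Gamma$--supersolution. Lemma \ref{gir} applies to $y^n-y^0\ge0$ with $k=\mu$. The maximal inequality and the Cauchy--Schwarz inequality give $P(\sup_t(y_t^n-y_t^0)>j)\le Cj^{-1/2}$, uniformly in $n$. By monotonicity, $\sup_{n,t}|y^n_t|<\infty$ a.s.

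So the times $T_j=\inf\{t:\sup_n|y^n_t|>j\}\wedge\tau$ are a.s. equal to $\tau$ for large $j$. Each $y^n$ is continuous, so $|y^n|\le j$ on $[0,T_j]$ once $j\ge\sup_n|y^n_0|$. Apply (A1) to the processes stopped at $T_j$, with $G=g1_{[0,T_j]}$ and $dA^n=nd_{\Gamma_t}(z^n)1_{[0,T_j]}dt$. It shows that $y$ satisfies the required equation on $[0,T_j]$, and that
\[
E\int_0^{T_j}d_{\Gamma_t}(z_t)\,dt=\lim_nn^{-1}E[A^n_T]=0 .
\]
The pairs $(z,A)$ obtained for different $j$ agree, by uniqueness of the semimartingale decomposition. Finally $y\ge y^0$ gives the integrability of $y^-$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BBHK} J. Backhoff-Veraguas, M. Beiglb\"ock, M. Huesmann and S. K\"allblad (2020), Martingale Benamou--Brenier: a probabilistic perspective, \emph{Ann. Probab.} 48.
\bibitem{BD} P. Bank and Y. Dolinsky (2019), Super-replication with fixed transaction costs, \emph{Ann. Appl. Probab.} 29.
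\bibitem{Bog} V. I. Bogachev (1998), \emph{Gaussian Measures}, Amer. Math. Soc.
\bibitem{BPT} B. Bouchard, D. Possama\"i and X. Tan (2016), A general Doob--Meyer--Mertens decomposition for $g$-supermartingale systems, \emph{Electron. J. Probab.} 21.
\bibitem{BCS} M. Broadie, J. Cvitani\'c and H. M. Soner (1998), Optimal replication of contingent claims under portfolio constraints, \emph{Rev. Financ. Stud.} 11.
\bibitem{CEK} J.-F. Chassagneux, R. Elie and I. Kharroubi (2015), When terminal facelift enforces delta constraints, \emph{Finance Stoch.} 19.
\bibitem{CEL} D. Cherif, M. El Mansour and E. L\'epinette (2023), A short note on super-hedging an arbitrary number of European options with integer-valued strategies, arXiv:2311.08871.
\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions (1992), User's guide to viscosity solutions of second order partial differential equations, \emph{Bull. Amer. Math. Soc.} 27.
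\bibitem{CK} J. Cvitani\'c and I. Karatzas (1993), Hedging contingent claims with constrained portfolios, \emph{Ann. Appl. Probab.} 3.
\bibitem{CKS} J. Cvitani\'c, I. Karatzas and H. M. Soner (1998), Backward stochastic differential equations with constraints on the gains-process, \emph{Ann. Probab.} 26.
\bibitem{EKPPQ} N. El Karoui, C. Kapoudjian, E. Pardoux, S. Peng and M. C. Quenez (1997), Reflected solutions of backward SDE's, and related obstacle problems for PDE's, \emph{Ann. Probab.} 25.
\bibitem{EPQ} N. El Karoui, S. Peng and M. C. Quenez (1997), Backward stochastic differential equations in finance, \emph{Math. Finance} 7.
\bibitem{Fed} H. Federer (1969), \emph{Geometric Measure Theory}, Springer.
\bibitem{GK} S. Gerhold and P. Kr\"uhner (2018), Dynamic trading under integer constraints, \emph{Finance Stoch.} 22.
\bibitem{GZ} I. G. G\"otz and B. B. Zaltzman (1991), Nonincrease of mushy region in a nonhomogeneous Stefan problem, \emph{Quart. Appl. Math.} 49.
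\bibitem{Hob} D. Hobson (1998), Volatility misspecification, option pricing and superreplication via coupling, \emph{Ann. Appl. Probab.} 8.
\bibitem{Hopf} E. Hopf (1965), Generalized solutions of non-linear equations of first order, \emph{J. Math. Mech.} 14.
\bibitem{KK} I. Karatzas and S. G. Kou (1998), Hedging American contingent claims with constrained portfolios, \emph{Finance Stoch.} 2.
\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva (1968), \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc.
\bibitem{LY} M. Lauri\`ere and J. Yang (2026), Dual approaches to stochastic control via SPDEs and the pathwise Hopf formula, arXiv:2604.08155.
\bibitem{MZ} P.-A. Meyer and W. A. Zheng (1984), Tightness criteria for laws of semimartingales, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 20.
\bibitem{Mou} J.-C. Mourrat (2023), Un-inverting the Parisi formula, arXiv:2308.10715.
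\bibitem{P99} S. Peng (1999), Monotonic limit theorem of BSDE and nonlinear decomposition theorem of Doob--Meyer's type, \emph{Probab. Theory Related Fields} 113.
\bibitem{PX} S. Peng and M. Xu (2010), Reflected BSDE with a constraint and its applications in an incomplete market, \emph{Bernoulli} 16. Theorem numbers refer to the second version of the preprint.
\bibitem{Ph} R. R. Phelps (1978), Gaussian null sets and differentiability of Lipschitz map on Banach spaces, \emph{Pacific J. Math.} 77.
\bibitem{SSC} H. M. Soner, S. E. Shreve and J. Cvitani\'c (1995), There is no nontrivial hedging portfolio for option pricing with transaction costs, \emph{Ann. Appl. Probab.} 5.
\bibitem{ST} H. M. Soner and N. Touzi (2002), Stochastic target problems, dynamic programming, and viscosity solutions, \emph{SIAM J. Control Optim.} 41.
\end{thebibliography}

\end{document}
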